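\documentclass[english]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title{Finite positive Dini derivatives and the multifractal spectrum of the distribution of $\sigma(n)/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limiting distribution functions of $\sigma(n)/n$ and $n/\varphi(n)$ are continuous and purely singular. Erd\H{o}s asked whether such a function can have a finite positive derivative at some point, even from one side.

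We show that there is a set of Hausdorff dimension one at each point of which the right difference quotients stay between two positive constants at all small scales. Three of the four Dini derivatives are finite and positive at these points. We do not prove that the quotients converge, so the question of Erd\H{o}s itself remains open.

We also determine the complete spectrum of local dimensions of the two laws, and give an exact integral test for the size, in terms of Hausdorff measures, of the sets which carry them.
\end{abstract}

\section{Introduction}

\subsection{The distribution functions of Schoenberg and Davenport}

Throughout the paper $f$ stands for either of the additive functions
$$
f(n)=\log\frac{\sigma(n)}{n},\qquad f(n)=\log\frac{n}{\varphi(n)} .
$$
Schoenberg \cite{Sch} (for $\varphi$) and Davenport \cite{Dav} (for $\sigma$) proved that the integers with $f(n)\le x$ have a natural density $F(x)$, and that $F$ is continuous. We denote by $\mu$ the probability measure with distribution function $F$.

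This measure has a well-known probabilistic description, see \cite[Chapter III.4]{Ten}. Take independent random variables $v_p$, indexed by the primes, with $\PP(v_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. Then $\mu$ is the law of
\begin{equation}\label{Xdef}
X:=\sum_p f(p^{v_p}).
\end{equation}

The right \emph{Dini derivatives} of $F$ are
$$
D^+F(x):=\limsup_{h\to0+}\frac{\mu[x,x+h]}{h},\qquad
D_+F(x):=\liminf_{h\to0+}\frac{\mu[x,x+h]}{h},
$$
and the left ones, $D^-F(x)$ and $D_-F(x)$, are defined in the same way with $\mu[x-h,x]$. The \emph{lower local dimension} of $\mu$ at $x$ is
$$
\alpha(x):=\liminf_{h\to0+}\frac{\log\mu[x-h,x+h]}{\log h}.
$$

\subsection{The local behaviour of $F$}

The two basic facts about the regularity of $F$ are due to Erd\H{o}s \cite{E39,E74}; for the second one see also Diamond and Rhoads \cite{DR}.

\begin{othm}\label{th:Erdos}
We have $F'(x)=0$ almost everywhere. Moreover, $\sup_x\mu[x,x+h]\asymp 1/\log(1/h)$ as $h\to0+$.
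\end{othm}

The extremal order is attained immediately to the right of each value $f(n)$, so the right derivative is infinite at these points. The shape of the cusp at $f(1)=0$ was studied in detail, in the case of $\varphi$, by Tenenbaum and Toulmonde \cite{TT}. Hausdorff dimension zero for laws of this kind, in the setting of shifted primes, is a subject of the recent work of Sehrawat \cite{Seh}. A related line of research, begun by Wolke \cite{Wol} and continued by Harman \cite{Har} among others, deals with the approximation of an arbitrary real number by values of $f$.

These results describe the places where $F$ is flat or extremely steep. Erd\H{o}s asked whether anything in between can happen. In \cite{E74} he raised the question whether a one-sided derivative can have a value other than $0$ and $\infty$. Later he offered a prize for deciding whether the two-sided derivative can be finite and positive, see \cite{E95} and \cite{Bloom}. As far as we know, it was not even known whether $\mu[x,x+h]\asymp h$ holds for a single $x$.

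\subsection{Finite positive Dini derivatives}

Our main result says that there are many such points.

\begin{theorem}\label{th:Dini}
For every $\eta>0$ there is a constant $c=c(\eta)>0$ with the following property. For every $\la>0$ and every nonempty open interval $U\subset(0,\infty)$, the set of those $x\in U$ for which
\begin{equation}\label{Dinibounds}
c\la\le D_+F(x)\le D^+F(x)\le\la
\qquad\text{and}\qquad
c\la\le D_-F(x)\le\la/c
\end{equation}
has Hausdorff dimension at least $1-\eta$. In particular, the points of $U$ where $D_+F$, $D^+F$ and $D_-F$ are all finite and positive form a set of Hausdorff dimension $1$.
\end{theorem}

This falls short of answering the questions of Erd\H{o}s: we obtain neither $D_+F(x)=D^+F(x)$ nor $D^-F(x)<\infty$. It does settle the corresponding question about the order of magnitude on the right. Thus one cannot exclude a finite positive right derivative by showing that everywhere either $D_+F=0$ or $D^+F=\infty$, as one can for the Cantor function.

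The proof has two parts. First, mass lying to the left of a point is carried over to its right by one additional large prime factor. The prime number theorem in short intervals makes this quantitative at \emph{every} point (Lemma \ref{l:transfer}). Second, the rising sun construction of F.~Riesz \cite{Riesz} produces points with much mass on their left and little on their right. We show that these points are numerous enough to build a large Cantor set from them (Lemma \ref{l:branch}).

\subsection{The size of the singular set}

Two further questions on the fine structure of $\mu$ can be answered completely. The first concerns the multifractal spectrum.

\begin{theorem}\label{th:spectrum}
We have $0\le\alpha(x)\le1$ for every $x>0$. For each $\theta\in[0,1]$ and each nonempty open interval $U\subset(0,\infty)$, the set $\{x\in U:\alpha(x)=\theta\}$ is nonempty and has Hausdorff dimension $\theta$.
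\end{theorem}

Linear spectra are familiar from Jaffard's work \cite{Jaf} on L\'evy processes, where the exponent of a point depends on how well it is approximated by jumps. Here the cusps at the values $f(n)$ take the place of the jumps.

The second question is how thin a set can be and still carry $\mu$. We write $\HH^g$ for the Hausdorff measure with gauge function $g$.

\begin{theorem}\label{th:gauge}
Let $\ve:[1,\infty)\to(0,1]$ be nonincreasing, with $L\ve(L)$ nondecreasing and unbounded, and put $g(h):=h^{\ve(\log(1/h))}$ for $0<h\le1/e$. If
\begin{equation}\label{test}
\int_1^\infty \ve(L)\,\frac{dL}{L}=\infty,
\end{equation}
then $\mu$ is carried by a set of $\HH^g$-measure zero. If the integral converges, then $\mu(E)=0$ for every Borel set $E$ with $\HH^g(E)<\infty$.
\end{theorem}

For instance, $\mu$ is singular with respect to $\HH^g$ when $g(h)=h^{1/\log\log(1/h)}$ for small $h$. It is absolutely continuous with respect to $\HH^g$ once the iterated logarithm is raised to any power greater than $1$.

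\section{Lemmata on the measure $\mu$}\label{sec:lemmata}

The letters $p$ and $q$ denote primes, and $P^+(d)$ is the largest prime factor of $d$, with $P^+(1)=1$. In this section implied constants are absolute unless a dependence is indicated.

\subsection{Basic estimates}

We have $f(p)=\log(1+1/(p-\iota))$, where $\iota=0$ for $\sigma$ and $\iota=1$ for $\varphi$. Also,
\begin{equation}\label{fbounds}
\frac1{p+1}\le f(p)\le f(p^k)\le\frac1{p-1}\le\frac2p\qquad(k\ge1).
\end{equation}
For $W\ge2$ we split \eqref{Xdef} into two independent parts:
$$
X=f(N_W)+T_W,\qquad N_W:=\prod_{p\le W}p^{v_p},\qquad T_W:=\sum_{p>W}f(p^{v_p}).
$$
By Mertens' theorem,
\begin{equation}\label{head}
\PP(N_W=d)=\frac1d\prod_{p\le W}\Big(1-\frac1p\Big)\asymp\frac1{d\log W}\qquad(P^+(d)\le W).
\end{equation}

\begin{lemma}\label{l:tail}
For $W\ge2$ and $\tau>0$ we have $\PP(T_W>\tau/W)\ll 1/(\tau^2\log W)$. Consequently, if $h$ is sufficiently small and $P^+(d)\le1/h$, then
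\begin{equation}\label{cusp}
\mu[f(d),f(d)+h]\gg\frac1{d\log(1/h)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fbounds} and independence,
$$
\EE\,T_W^2\le\sum_{p>W}\frac4{p^3}+\Big(\sum_{p>W}\frac2{p^2}\Big)^2\ll\frac1{W^2\log W},
$$
which gives the first claim. For the second, take $W=1/h$ and consider the event that $N_W=d$ and $T_W\le h$.
\end{proof}

The one deep fact that we use is Ingham's theorem \cite{Ing}, a consequence of his zero-density estimate. It states that for fixed $\vartheta\in(5/8,1)$ we have $\pi(y+y^\vartheta)-\pi(y)\sim y^\vartheta/\log y$ as $y\to\infty$.

\begin{lemma}\label{l:primes}
If $u>0$ is sufficiently small and $u^{1.35}\le\delta\le u$, then
$$
\sum_{u\le f(p)\le u+\delta}\frac1p\gg\frac{\delta}{u\log(1/u)}.
$$
If $p'<p$ are consecutive primes and $p$ is sufficiently large, then $f(p')-f(p)\le p^{-5/4}$.
\end{lemma}

\begin{proof}
The summation condition says that $p$ lies in a certain interval, with endpoints $\asymp1/u$ and with length $\asymp\delta/u^2\ge u^{-0.65}$. By Ingham's theorem with $\vartheta=0.63$, this interval contains $\gg\delta/(u^2\log(1/u))$ primes. The same theorem gives $f(p')-f(p)\ll(p-p')/p^2\ll p^{-1.37}$.
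\end{proof}

\subsection{Approximation by values of $f$}

The next lemma is a weak form of the approximation theorem of Wolke \cite{Wol}. We include the greedy argument, since we need to keep track of the largest prime factor.

\begin{lemma}\label{l:greedy}
Let $0<x\le M$.

(i) For every $W\ge W_0(M)$ there is an integer $d\le W^7$ with $P^+(d)\le W$ and $0<x-f(d)\le4/W$.

(ii) There are integers $d$ with arbitrarily large $P^+(d)$ such that $0<x-f(d)\le P^+(d)^{-5/4}$.
\end{lemma}

\begin{proof}
Start with $d=1$ and go through the primes in increasing order. If $f(dp)<x$, we accept $p$ and replace $d$ by $dp$; otherwise we reject $p$. The remainder $x-f(d)$ stays positive, so infinitely many primes are accepted.

Let $p_*$ be a large constant. Suppose that $p$ is accepted and that its predecessor $p'\ge p_*$ was rejected. Then the remainder after accepting $p$ is at most $f(p')-f(p)\le p^{-5/4}$. By \eqref{fbounds}, all primes in $(p,p^{6/5}]$ are therefore rejected.

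Since $\sum f(p)$ diverges, there is a $p^*=p^*(M)$ such that some prime in $[p_*,p^*]$ is rejected. From that prime on, every accepted prime follows a rejected one. This proves (ii).

For (i), stop after the last prime $q\le W$, where $W\ge2p^*$. Then $d\ll_M W^{1+5/6+(5/6)^2+\cdots}=W^6$. We have $q>W/2$, and the remainder is at most $f(q)$ or at most $q^{-5/4}$, according as $q$ is rejected or accepted.
\end{proof}

We will also need large, well separated families of values of $f$.

\begin{lemma}\label{l:tree}
Let $P_1,P_2,\dots$ be integers, with $P_1$ sufficiently large and $P_{i+1}\ge12P_i^2$. Consider sequences of primes $p_i\in(P_i,2P_i]$, all of the same finite or infinite length. Then $\sum_{i\ge l}f(p_i)\le2/P_l$ for every $l$. If two such sequences first differ at the index $l$, then the corresponding sums $\sum_i f(p_i)$ differ by at least $1/(6P_l^2)$.
\end{lemma}

\begin{proof}
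The first claim follows from $f(p_i)\le1/P_i$. Distinct primes in $(P_l,2P_l]$ differ by at least $2$. By the mean value theorem their $f$-values differ by at least $2/(2P_l(2P_l+1))\ge1/(3P_l^2)$. The later terms change this difference by at most $2/P_{l+1}\le1/(6P_l^2)$.
\end{proof}

\subsection{Transfer of mass from left to right}

For real $x$ and $j\in\ZZ$ put
$$
a_j=a_j(x):=2^j\mu\{y:\ 2^{-j}<x-y\le2^{1-j}\}.
$$
This is the mean density of $\mu$ at distance about $2^{-j}$ to the left of $x$. For $j\ge4$ its arithmetical counterpart is
$$
b_j=b_j(x):=\frac{2^j}{j}\sum_{d\in\DD_j}\frac1d,\qquad
\DD_j:=\{d:\ 2^{-j}<x-f(d)\le2^{1-j},\ P^+(d)\le2^{j-3}\}.
$$
We write
$$
m_k(x):=2^k\min\big(\mu[x,x+2^{-k}],\ \mu[x-2^{-k},x]\big)
$$
for the smaller of the two difference quotients at scale $2^{-k}$.

\begin{lemma}\label{l:transfer}
There are positive absolute constants $A,B,c_0,j_0$ such that for all $x$ and all $k\ge j_0$ we have
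\begin{align}
m_k(x)&\ge c_0\,k^{-A-1}\sum_{j_0\le j\le k-5}j^Ab_j(x),\label{transferb}\\
m_k(x)&\ge c_0\,k^{-A-1}\Big(\sum_{1\le j\le k-5}j^Aa_j(x)-B\Big).\label{transfera}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: adding one prime.} Let $k$ be large, put $h:=2^{-k}$ and $W:=2^k$, and define
$$
R_k:=\frac1k\sum_{3k/4\le j\le k-5}b_j.
$$
We claim that
\begin{equation}\label{onestep}
\mu[x,x+h]\gg hR_k,\qquad b_k\gg R_k,\qquad \mu[x-h,x]\gg h\,b_{k+1}.
\end{equation}
Take $3k/4\le j\le k-5$ and $d\in\DD_j$, and write $u:=x-f(d)$. Then $u>32h$, and $u^{1.35}\le h/2$ because $1.35\cdot\frac34>1$. Consider the primes satisfying
$$
\text{(I)}\quad u\le f(p)\le u+\tfrac12h
\qquad\text{or}\qquad
\text{(II)}\quad u-2h\le f(p)\le u-\tfrac32h .
$$
By Lemma \ref{l:primes}, the sum of $1/p$ over either class is $\gg h2^j/j$. By \eqref{fbounds}, all these primes lie in $(2^{j-3},2^{k-3}]$. Hence $p>P^+(d)$, and the product $dp$ determines $p$, $d$ and $j$.

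If $p$ is of class (I), $N_W=dp$ and $T_W\le h/2$, then $X\in[x,x+h]$. These events are disjoint for different products $dp$. So \eqref{head} and Lemma \ref{l:tail} give
$$
\mu[x,x+h]\gg\frac1k\sum_{3k/4\le j\le k-5}\ \sum_{d\in\DD_j}\frac1d\cdot\frac{h2^j}{j}=hR_k .
$$
If $p$ is of class (II), then $dp\in\DD_k$, and the same summation yields $b_k\gg R_k$. Finally, $N_W\in\DD_{k+1}$ and $T_W\le h/2$ together imply $X\in[x-h,x]$. This gives the third estimate in \eqref{onestep}.

\emph{Step 2: iteration.} Choose $j_0$ and $c_1>0$ so that for all $k\ge j_0$ the estimates \eqref{onestep} hold, with $b_k\ge c_1R_k$, and the interval $[3k/4+5,4k/5]$ contains at least $k/40$ integers, none exceeding $k-5$. Fix $A\ge1$ with $c_1(5/4)^{A+1}\ge80$. We show by induction on $k$ that
\begin{equation}\label{iterated}
R_k\ge\frac12\,k^{-A-1}\sum_{j_0\le j\le k-5}j^Ab_j\qquad(k\ge j_0).
\end{equation}
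Split the sum as $S_1+S_2$, according as $j<3k/4$ or $j\ge3k/4$. Plainly $R_k\ge k^{-A-1}S_2$. If $S_1>0$, then $3k/4>j_0$. In that case the induction hypothesis gives, for each integer $i\in[3k/4+5,4k/5]$,
$$
b_i\ge c_1R_i\ge\frac{c_1}2\Big(\frac{4k}5\Big)^{-A-1}S_1 .
$$
Summing over these $i$ we find $R_k\ge k^{-A-1}S_1$. The mean of the two lower bounds is \eqref{iterated}. By \eqref{onestep} we have $m_k(x)\gg\min(R_k,R_{k+1})$, and \eqref{transferb} follows.

\emph{Step 3: passing from $b_j$ to $a_j$.} We prove that for large $j$
\begin{equation}\label{conversion}
a_j\ll b_j+b_{j-1}+\frac1j\sum_{i\ge0}2^{-i}a_{j-i}.
\end{equation}
Now let $W:=2^{j-4}$, and let $E_i$ be the event $2^{i-j}<x-f(N_W)\le2^{i+1-j}$. Suppose that $2^{-j}<x-X\le2^{1-j}$. Then $E_i$ occurs for some $i\ge0$.

On $E_0\cup E_1$ we have $N_W\in\DD_j\cup\DD_{j-1}$. So $\PP(E_0\cup E_1)\ll2^{-j}(b_j+b_{j-1})$ by \eqref{head}.

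If $i\ge2$, we must in addition have $T_W>2^{i-1-j}$. This event is independent of $E_i$, and has probability $\ll4^{-i}/j$ by Lemma \ref{l:tail}. The same lemma gives $\PP(T_W\le2^{-j})\ge1/2$, whence
$$
\PP(E_i)\le2\,\PP\big(2^{i-1-j}<x-X\le2^{i+1-j}\big)\ll2^{i-j}(a_{j-i}+a_{j-i+1}).
$$
Adding these contributions and multiplying by $2^j$ proves \eqref{conversion}.

Let $j_1>j_0$ be a large constant, and put $S:=\sum_{1\le j\le J}j^Aa_j$. We multiply \eqref{conversion} by $j^A$ and sum over $j_1\le j\le J$. When $j-i\ge1$ we use $j^A\le(1+i)^A(j-i)^A$. Since $a_l\le2^l$ for every $l$, the terms with $j-i\le0$ contribute $O(1)$, and the terms of $S$ with $j<j_1$ are $O_{j_1}(1)$. We obtain
$$
S\le C\sum_{j_0\le j\le J}j^Ab_j+\frac C{j_1}\,S+O_{j_1}(1),
$$
with $C$ independent of $j_1$. Take $j_1\ge2C$ and $J=k-5$. Then \eqref{transfera} follows from \eqref{transferb}, after decreasing $c_0$.
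\end{proof}

\begin{corollary}\label{c:pointwise}
Let $x>0$.

(i) As $h\to0+$, both $\mu[x,x+h]$ and $\mu[x-h,x]$ are $\gg_x h(\log(1/h))^{-A-1}$.

(ii) With an absolute implied constant,
$$
D_-F(x)\le\limsup_{h\to0+}\frac1{\log(1/h)}\int_h^1\frac{\mu[x-u,x]}{u}\,\frac{du}u\ll D^+F(x).
$$
\end{corollary}

\begin{proof}
By Lemma \ref{l:greedy}(ii), we have $b_j(x)>0$ for some $j\ge j_0$. So (i) follows from \eqref{transferb}.

The first inequality in (ii) is clear. For the second, let $\la>D^+F(x)$. By \eqref{transfera} we have $\sum_{J<j\le2J}a_j\ll\la J$ for all large $J$. Hence also $\sum_{1\le j\le J}a_j\ll\la J$ for all large $J$. With $J:=\lceil\log_2(1/h)\rceil$, the integral in (ii) is at most
$$
\int_{x-1}^x\frac{d\mu(y)}{\max(x-y,h)}\le\sum_{j\ge1}a_j\min(1,2^{J-j})\ll\la J. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{th:Dini}}\label{sec:Dini}

We fix $\la>0$, a bounded open interval $U\subset(0,\infty)$ and $\eta\in(0,1/10)$. It suffices to obtain dimension at least $1-8\eta$. Let $m$ be the least integer with $2^m\ge7/\eta$, and put $E:=5\cdot2^m$. The number $\rho_0>0$ will be sufficiently small in terms of $\la$, $U$ and $\eta$.

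\subsection{The rising sun construction}

\begin{lemma}\label{l:branch}
Let $0<\rho\le\rho_0$ and $[z,z+3\rho]\subset U$. Let $\la/4\le\ka<\ka'\le\la/2$, with $\ka'-\ka\ge\la/\log(1/\rho)$, and assume that
\begin{equation}\label{parent}
\mu[z,z+h]\le\ka h\qquad(0\le h\le3\rho).
\end{equation}
Then there are a number $w\in[\rho^E,\rho^2]$ and at least $\rho^{1+\eta}/w$ points $z'\in[z+\rho^2,z+\rho-\rho^2]$, at mutual distances at least $w$, each of which satisfies
\begin{align}
\mu[z',z'+h]&\le\ka'h\qquad(0\le h\le2\rho),\label{childright}\\
\mu[z'-u,z']&\ge\ka'u\qquad(0\le u\le w^{1+\eta}).\label{childleft}
\end{align}
\end{lemma}

\begin{proof}
Write $\Lambda:=\log(1/\rho)$, and put
$$
G(y):=F(y)-\ka'y,\qquad G^*(y):=\max_{y\le y'\le z+3\rho}G(y').
$$
Let $\Omega$ be the open set of those $y\in(z,z+3\rho)$ for which $G(y)<G^*(y)$. The function $G^*$ is nonincreasing, and it is constant on each component of $\Omega$. It is Lipschitz with constant $\ka'$, because $F$ is nondecreasing.

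Let $z'\le z+\rho$ be the right endpoint of a component of $\Omega$. Then $G(z')=G^*(z')$. Thus $G\le G(z')$ both on this component and on $[z',z+3\rho]$. So $z'$ satisfies \eqref{childright}, and it satisfies \eqref{childleft} if the component has length at least $w^{1+\eta}$. It remains to find many such components.

First we show that $\Omega$ does not fill too much space. By \eqref{parent},
$$
G^*(z+\rho)\le G(z)-(\ka'-\ka)\rho\le G^*(z)-(\ka'-\ka)\rho.
$$
Therefore $[z,z+\rho]\setminus\Omega$ has measure at least $(\ka'-\ka)\rho/\ka'\ge2\rho/\Lambda$.

At most $3/\rho$ components of $\Omega$ are longer than $\rho^2$. Remove them from $[z+2\rho^2,z+\rho-2\rho^2]$. What is left has measure at least $\rho/\Lambda$ and consists of at most $4/\rho$ intervals. Put
$$
P_1:=\lceil\rho^{-4}\rceil,\qquad P_{i+1}:=12P_i^2,\qquad r:=\frac1{P_1},\qquad s:=\frac1{P_{m+1}},\qquad t:=sr^7 .
$$
The remaining set then contains $\gg\rho/(r\Lambda)$ disjoint intervals of the form $[\xi,\xi+10r]$. Note that $\rho^E\le s\le r^{2^m}$, whence $t\ge s^{1+\eta}$, and that $P_1\cdots P_m=12^{-m}r/s$.

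Next we place many cusps in each of these intervals. Lemma \ref{l:greedy}(i), applied with $x=\xi+6r$ and $W=P_1$, gives an integer $d\le r^{-7}$ with $P^+(d)\le P_1$ and $f(d)\in[\xi+2r,\xi+6r]$. Form all products
$$
n=dp_1\cdots p_m,\qquad p_i\in(P_i,2P_i].
$$
There are $\gg_\eta(r/s)\Lambda^{-m}$ of them, and they satisfy $n\le r^{-6}/s$ and $P^+(n)\le1/t$. By Lemma \ref{l:tree}, the values $f(n)$ lie in $[\xi+2r,\xi+8r]$ and are $2s$-separated. Collecting them over all the intervals, we get a $2s$-separated set $Y$ with
$$
\#Y\gg_\eta\rho s^{-1}\Lambda^{-m-1}.
$$

For $y\in Y$, the estimate \eqref{cusp} gives $\mu[y,y+t]\gg_\eta sr^6/\Lambda=t/(r\Lambda)$. Since $\rho_0$ is small, it follows that $\mu[y,y+t]>2\ka't$. Hence $G(y+t)>G(y')$ for all $y'\in[y-t,y]$, that is, $[y-t,y]\subset\Omega$. So $y$ belongs to a component of $\Omega$ of length at least $t$. As the long components were removed, this length is at most $\rho^2$.

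There are $O_\eta(\Lambda)$ dyadic ranges between $t$ and $\rho^2$. Thus for some $\ell\in[t,\rho^2]$ there are $\gg_\eta\rho s^{-1}\Lambda^{-m-2}$ points of $Y$ whose components have length in $[\ell,2\ell)$. Set $w:=\max(\ell,s)$. Then $\rho^E\le w\le\rho^2$ and $\ell\ge w^{1+\eta}$. The right endpoints of these components lie in $[z+\rho^2,z+\rho-\rho^2]$, and they satisfy \eqref{childright} and \eqref{childleft}.

Finally, choose a maximal $w$-separated subset of these endpoints. Each of the selected points of $Y$ is within $3w$ of a member of this subset, and each member accounts for $O(w/s)$ points of $Y$. The subset therefore has $\gg_\eta\rho w^{-1}\Lambda^{-m-2}$ elements. For small $\rho_0$ this is at least $\rho^{1+\eta}/w$.
\end{proof}

\subsection{The Cantor set}

Put $\ka_n:=(\frac12-2^{-n-2})\la$ for $n\ge0$. By Theorem \ref{th:Erdos} there is a point $z_0\in U$ with $F'(z_0)=0$. We decrease $\rho_0$ so that $\rho_0\le e^{-8}$, $[z_0,z_0+3\rho_0]\subset U$, and \eqref{parent} holds for $(z,\rho,\ka)=(z_0,\rho_0,\ka_0)$. Generation $0$ consists of the single interval $[z_0,z_0+\rho_0]$.

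Suppose that $[z,z+\rho]$ belongs to generation $n$, that $\rho\le\rho_0^{2^n}$ and $[z,z+3\rho]\subset U$, and that \eqref{parent} holds with $\ka=\ka_n$. Then
$$
\ka_{n+1}-\ka_n=2^{-n-3}\la\ge\frac{\la}{\log(1/\rho)},
$$
so Lemma \ref{l:branch} applies with $\ka'=\ka_{n+1}$. We declare the children of $[z,z+\rho]$ to be the intervals
$$
[z',z'+\rho'],\qquad \rho':=w^{1+2\eta},
$$
where $w$ and the points $z'$ are given by the lemma.\footnote{Intervals of the same generation may have different lengths if their parents are different.} The children lie in $[z+\rho^2,z+\rho]$, and
\begin{equation}\label{lengths}
\rho^{2E}\le\rho'\le w/3\le\rho^2.
\end{equation}
By \eqref{childright} and \eqref{lengths}, they satisfy our hypotheses with $n+1$ in place of $n$. So the construction can be continued indefinitely.

Let $\KK\subset U$ be the compact set of points lying in an interval of every generation. For $x\in\KK$, denote by $I_n=[z_n,z_n+\rho_n]$ the interval of generation $n$ which contains $x$. For $n\ge1$ write $\rho_n=w_n^{1+2\eta}$. Since $x\in I_{n+1}$, we have
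\begin{equation}\label{position}
\rho_n^2\le x-z_n\le\rho_n.
\end{equation}

\subsection{Estimation of the difference quotients}

Let $x\in\KK$. If $\rho_{n+1}\le h\le\rho_n$, then \eqref{childright} and \eqref{position} give
$$
\mu[x,x+h]\le\mu[z_{n+1},z_{n+1}+2h]\le2\ka_{n+1}h\le\la h.
$$
Thus $D^+F(x)\le\la$. By Corollary \ref{c:pointwise}(ii) it follows that $D_-F(x)\ll\la$.

For the lower bounds let $n$ be large, and put $\ell:=w_n^{1+\eta}$ and $J_n:=\log_2(1/\rho_n)$. Using \eqref{position}, and then partial integration together with \eqref{childleft}, we get
$$
\int_{z_n-\ell}^{z_n}\frac{d\mu(y)}{x-y}
\ge\int_{z_n-\ell}^{z_n}\frac{d\mu(y)}{z_n-y+\rho_n}
\ge\ka_n\int_0^\ell\frac{du}{u+\rho_n}
\ge\frac\la4\log\frac\ell{\rho_n}\gg\eta\la J_n .
$$
In the first integral $\rho_n^2\le x-y\le2\ell\le\rho_n^{1/2}$. Consequently,
$$
\sum_{J_n/2\le j\le2J_n+1}a_j(x)\gg\eta\la J_n.
$$
Every large integer $k$ satisfies $2J_n+6\le k\le2J_{n+1}+6$ for some $n$. By \eqref{lengths} we then have $k\ll EJ_n$. Inserting the last estimate into \eqref{transfera} gives
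$$
m_k(x)\gg_\eta\la\qquad\text{for all sufficiently large }k.
$$
Hence $D_+F(x)\gg_\eta\la$ and $D_-F(x)\gg_\eta\la$. So \eqref{Dinibounds} holds at every point of $\KK$, with a constant $c$ depending only on $\eta$.

\subsection{Conclusion of the proof of Theorem \ref{th:Dini}}

It remains to estimate the dimension of $\KK$. Put $\gamma:=1-7\eta$. Define a measure $\nu$ on $\KK$ by giving mass $\rho_0^\gamma$ to the initial interval, and dividing the mass of each interval equally among its children.

We claim that $\nu(I_n)\le\rho_n^\gamma$. If this holds for $n$, then by Lemma \ref{l:branch} and the inequality $w_{n+1}\le\rho_n^2$,
\begin{equation}\label{mass}
\nu(I_{n+1})\le w_{n+1}\rho_n^{-8\eta}\le w_{n+1}^{1-4\eta}\le w_{n+1}^{(1+2\eta)\gamma}=\rho_{n+1}^\gamma .
\end{equation}
So the claim follows by induction.

Now let $x\in\KK$ and $\rho_{n+1}\le h<\rho_n$. By \eqref{lengths} and induction, $I_n$ is at distance at least $2\rho_n$ from every other interval of its generation. Hence $[x-h,x+h]$ meets no interval of generation $n$ other than $I_n$, and it meets $O(1+h/w_{n+1})$ children of $I_n$. By \eqref{mass},
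$$
\nu[x-h,x+h]\ll\rho_{n+1}^\gamma+h\rho_n^{-8\eta}\ll h^{1-8\eta}.
$$
The mass distribution principle \cite[Chapter 4]{Fal} now shows that $\KK$ has Hausdorff dimension at least $1-8\eta$. This completes the proof of Theorem \ref{th:Dini}.

\section{Proofs of Theorems \ref{th:spectrum} and \ref{th:gauge}}

We use a standard consequence of the Vitali covering lemma, cf.\ \cite[Chapter 4]{Fal}. If $g$ is a gauge function with $g(2h)\ll g(h)$, then
\begin{equation}\label{vitali}
\HH^g\Big\{x:\ \limsup_{h\to0+}\frac{\mu[x-h,x+h]}{g(h)}=\infty\Big\}=0.
\end{equation}

\subsection{The spectrum}

The bound $\alpha(x)\le1$ is contained in Corollary \ref{c:pointwise}(i). By \eqref{vitali}, the set $\{x:\alpha(x)\le\theta\}$ has dimension at most $\theta$. In particular $\alpha(x)=1$ for almost every $x>0$, which settles the case $\theta=1$. By \eqref{cusp} we have $\alpha(f(d))=0$ for every $d$, and the points $f(d)$ are dense in $(0,\infty)$ by Lemma \ref{l:greedy}. This settles the case $\theta=0$.

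Let $0<\theta<1$. Choose $d$ with $f(d)\in U$ and a large integer $P_1>P^+(d)$, and put $P_{i+1}:=\lceil P_i^{1+1/\theta}\rceil\ge12P_i^2$. Let $\nu$ be the law of
\begin{equation}\label{chain}
f(d)+\sum_{i\ge1}f(p_i),
\end{equation}
where the $p_i$ are independent and $p_i$ is uniformly distributed on the primes of $(P_i,2P_i]$. For large $P_1$ all points \eqref{chain} lie in $U$. Let $Q_i$ be the number of possible tuples $(p_1,\dots,p_i)$. As $i\to\infty$, both $Q_i$ and $d_i:=dp_1\cdots p_i$ are of size $P_{i+1}^{\theta+o(1)}$.

Let $x$ be a point of the form \eqref{chain}, and first take $h=2/P_{i+1}$. By Lemma \ref{l:tree}, the interval $[x-h,x+h]$ contains $[f(d_i),f(d_i)+h]$. By \eqref{cusp}, its $\mu$-measure is thus at least $h^{\theta+o(1)}$. Hence $\alpha(x)\le\theta$.

Next let $1/P_{i+1}\le h<1/P_i$. By Lemma \ref{l:tree}, all points of the form \eqref{chain} in $[x-h,x+h]$ have the same $p_1,\dots,p_{i-1}$, and there are $O(1+hP_i^2)$ possibilities for $p_i$. Therefore
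$$
\nu[x-h,x+h]\ll\frac{1+hP_i^2}{Q_i}\le P_{i+1}^{-\theta+o(1)}+hP_i^{1-\theta+o(1)}\le h^{\theta-o(1)}.
$$
It follows that $\nu$ vanishes on every set of dimension less than $\theta$. In particular it vanishes on each of the sets $\{\alpha\le\theta-1/n\}$. So $\nu$ is carried by $\{x\in U:\alpha(x)=\theta\}$, and this set must have dimension at least $\theta$. Theorem \ref{th:spectrum} is proved.

\subsection{The integral test: the case of divergence}

Here we quantify the mechanism behind the singularity theorem of Erd\H{o}s \cite{E39}, namely the occurrence of long gaps between consecutive prime factors. Assume \eqref{test}, and put
$$
y_n:=\exp(2^n),\qquad \ve_n:=\ve(4^n),\qquad L_n:=2^{n+3}/\ve_n,\qquad W_n:=\exp(L_n).
$$
We only use the set $\N$ of those large $n$ for which $\ve_n\ge2^{3-n}$. For these $L_n\le4^n$, and we still have $\sum_{n\in\N}\ve_n=\infty$.

Let $B_n$ be the event that $N_{W_n}=dp$ for some $d\le y_{n-1}$ and some prime $p\in(y_{n-1},y_n]$. By \eqref{head}, $\PP(B_n)\asymp2^n/L_n\asymp\ve_n$. Let $n<l$. If $y_l\le W_n$, then $B_n$ and $B_l$ are disjoint. Otherwise $B_n\cap B_l$ forces $v_p=0$ on the two disjoint ranges $(y_n,W_n]$ and $(y_l,W_l]$. In either case
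$$
\PP(B_n\cap B_l)\ll\PP(B_n)\PP(B_l).
$$
By the Kochen--Stone lemma \cite{KS}, with positive probability infinitely many $B_n$ occur. When they do,
$$
\liminf_{n\in\N}2^{-n}\log N_{W_n}\le2 .
$$
This is a tail event, so it holds almost surely. By Lemma \ref{l:tail} and the Borel--Cantelli lemma, almost surely we also have $T_{W_n}\le1/W_n$ for all large $n$.

Thus, almost surely, there are infinitely many $n\in\N$ for which $N_{W_n}\le y_n^3$ and $T_{W_n}\le h$, where $h:=1/W_n$. For these $n$, \eqref{cusp} gives
$$
\mu[X-h,X+h]\gg\frac1{y_n^3L_n}\ge y_n^{-4},\qquad\text{while}\qquad g(h)\le\exp(-L_n\ve_n)=y_n^{-8}.
$$
So $\mu$ is carried by the set in \eqref{vitali}. Since $\ve$ is nonincreasing and at most $1$, we have $g(2h)\le2g(h)$, and this set has $\HH^g$-measure zero.

\subsection{The integral test: the case of convergence}

Now assume that $\sum_n\ve(2^n)<\infty$, and put $Y_n:=\exp(2^{n+1}\ve(2^n))$. Let $C_n$ be the event that $v_p=1$ for some prime $p$ in the range
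\begin{equation}\label{range}
Y_n<p\le\exp(2^{n-2}).
\end{equation}
By Mertens' theorem, $C_n$ fails with probability $O(\ve(2^n))$. So almost surely $C_n$ holds for all large $n$.

Let $I$ be an interval of length $h$, where $2^{n-1}\le\log(1/h)\le2^n$. The primes in \eqref{range} do not exceed $h^{-1/2}$, so their $f$-values are $\gg h$ apart. Summing over these primes, we find
\begin{align*}
\PP(X\in I,\ C_n)&\le\sum_p\PP(v_p=1,\ X\in I)=\sum_p\frac1p\,\PP(v_p=0,\ X+f(p)\in I)\\
&\le\frac1{Y_n}\,\EE\,\#\{p\le h^{-1/2}:\ X+f(p)\in I\}\ll\frac1{Y_n}\le g(h)^2 .
\end{align*}
The last step uses the monotonicity of $L\ve(L)$.

Define $\mu_N(E):=\PP(X\in E\text{ and }C_n\text{ holds for all }n\ge N)$. We have shown that $\mu_N(I)=o(g(|I|))$ uniformly as $|I|\to0$. Hence $\mu_N$ vanishes on all sets of finite $\HH^g$-measure. Since $\mu_N$ increases to $\mu$, the same is true of $\mu$. This completes the proof of Theorem \ref{th:gauge}.

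\section{Concluding remarks}

\subsection{Some consequences for $\sigma(n)/n$ and $\varphi(n)/n$}

The maps $x\mapsto e^{x}$ and $x\mapsto e^{-x}$ are smooth with nonvanishing derivative. So Theorems \ref{th:spectrum} and \ref{th:gauge} also hold for the laws of $\sigma(n)/n$ on $(1,\infty)$ and of $\varphi(n)/n$ on $(0,1)$.

In these variables Theorem \ref{th:Dini} has the following meaning. There is a set of $\beta>1$, of Hausdorff dimension $1$ in every subinterval of $(1,\infty)$, for which the density of the integers with
$$
\beta\le\frac{\sigma(n)}n\le\beta+h
$$
is $\asymp_\beta h$ for all $0<h\le1$. The same holds for the condition $\beta-h\le\varphi(n)/n\le\beta$ with $\beta\in(0,1)$. In the second case left and right are interchanged, since $e^{-x}$ is decreasing.

\subsection{Some further questions}

Our argument does not allow $c$ in \eqref{Dinibounds} to be taken close to $1$. In Lemma \ref{l:transfer} we count only those integers whose last relevant prime factor can be located by the prime number theorem in short intervals. The rest of the mass is controlled only from above, through the rising sun construction. A genuine right derivative would require an asymptotic evaluation of that remaining mass at every scale. This seems to call for information on the spacing of the values $f(d)$ at distances about $1/d$, which we do not have.

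For the two-sided problem of Erd\H{o}s, the first thing to decide is whether the fourth Dini derivative can be finite as well. At the points of Theorem \ref{th:Dini}, the left difference quotients are bounded below, and by Corollary \ref{c:pointwise}(ii) they are bounded above on logarithmic average. This still permits large values on a sparse set of scales. Do $D_+F(x)>0$ and $D^+F(x)<\infty$ together force $D^-F(x)=\infty$? An affirmative answer would imply that $F$ has a finite positive derivative nowhere.

\end{document}
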